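\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{ques}{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newcommand{\ball}{\mathbb{B}_n}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Schwarz--Pick lemma for minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Schwarz--Pick inequality for the minimal surface equation in the unit ball of $\bbR^n$ whose order is optimal at every point and every height. It sharpens the gradient estimate of Bombieri, De Giorgi and Miranda: the distance to the boundary in the exponent can be replaced by its square root. Over a half-space the exponential disappears, and over a half-plane the sharp inequality for harmonic functions holds unchanged.
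\end{abstract}

\maketitle

\section{Introduction}

Liu \cite{Liu20b} deduced from his solution \cite{Liu20a} of the Khavinson conjecture the best constant in the inequality $|Du(x)|\le C(1-|x|^2)^{-1}\sup|u|$ for harmonic functions on the unit ball $\ball$. We find the inequality that takes its place for the minimal surface equation
\begin{equation}\label{mse}
\operatorname{div}\frac{Du}{\sqrt{1+|Du|^2}}=0 .
\end{equation}
Throughout, $n\ge2$, a \emph{solution} is a smooth solution of \eqref{mse}, and $C,c$ denote positive constants depending only on $n$.

\begin{theorem}\label{thm:ball}
\begin{enumerate}
\item[(i)] Every positive solution on $\ball$ satisfies
\begin{equation}\label{main}
|Du(x)|\le C\,\frac{u(x)}{1-|x|^2}\,\exp\left(\frac{C\,u(x)}{\sqrt{1-|x|^2}}\right),\qquad x\in\ball .
\end{equation}
\item[(ii)] For every $x\in\ball$ and every $m>0$ there is a positive solution on $\ball$ with $u(x)=m$ and
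\[
|Du(x)|\ge c\,\frac{m}{1-|x|^2}\,\exp\left(\frac{c\,m}{\sqrt{1-|x|^2}}\right).
\]
If $m$ is fixed and $|x|$ is close to $1$, it can be chosen so that $u<3m$.
\end{enumerate}
\end{theorem}

\begin{remark}
Two consequences are immediate. First, as $|x|\to1$,
\[
\log\,\sup\{|Du(x)|:\ u\text{ is a solution on }\ball,\ |u|<1\}\asymp(1-|x|^2)^{-1/2}.
\]
Second, rescale \eqref{main} to balls of radius $R$ tangent to a fixed hyperplane and let $R\to\infty$. Every positive solution on $\bbR^n_+=\{x_n>0\}$ is then seen to satisfy
\begin{equation}\label{linear}
|Du(x)|\le C\,u(x)/x_n .
\end{equation}
Thus positive minimal graphs over a half-space obey a scale-invariant Harnack inequality, however steep they are and whatever their boundary values.
\end{remark}

Theorem \ref{thm:ball} joins two known results. For $u(x)\le\sqrt{1-|x|^2}$ it has the linear form of the harmonic Schwarz--Pick lemma:

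\begin{thma}[\cite{Liu20b}]
If $u$ is harmonic on $\ball$ and $|u|<1$, then $|Du(x)|\le c_n/(1-|x|^2)$. The best constant is $c_n=2|\mathbb B_{n-1}|/|\ball|$ for $n\neq3$, and $c_3=8/(3\sqrt3)$.
\end{thma}

At $x=0$ it is the classical interior gradient estimate, which goes back to Finn for $n=2$:

\begin{thmb}[{\cite{BDM69}; \cite[Theorem 16.5]{GT}}]
If $u$ is a positive solution on $B_R(x)$, then $|Du(x)|\le C\exp(Cu(x)/R)$.
\end{thmb}

Finn \cite{Fin63} showed that the exponential in Theorem B cannot be avoided; see also Serrin \cite{Ser63} for planar estimates. Off the centre, however, Theorem B gives the exponent $u(x)/(1-|x|)$, and by Theorem \ref{thm:ball} this is of the wrong order. The quantity $\sqrt{1-|x|^2}$ is half the length of the shortest chord through $x$. Chords control the exponent in every convex domain, up to a logarithm that is really present when $n\ge3$.

\begin{theorem}\label{thm:convex}
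\begin{enumerate}
\item[(i)] Let $u$ be a positive solution on a bounded convex domain $\Omega$ and let $x\in\Omega$. Let $\delta=\dist(x,\partial\Omega)$, and let $L$ be the length of the shortest chord of $\Omega$ through $x$. Then
\[
|Du(x)|\le C\,\frac{u(x)}{\delta}\left(\frac L\delta\right)^{Cu(x)/L}.
\]
\item[(ii)] Let $n\ge3$ and $m\ge32$. There are arbitrarily small $t>0$ for which some positive solution on the half-ball $\ball\cap\bbR^n_+$ satisfies $u(te_n)=m$ and $|Du(te_n)|\ge c\,m\,t^{-1-cm}$.
\end{enumerate}
\end{theorem}

So near a flat face the gradient grows at most like a power of $1/\delta$, and for $n\ge3$ this power must depend on the height. In particular, \eqref{linear} has no local version when $n\ge 3$.

We have not determined the best constants in Theorems \ref{thm:ball} and \ref{thm:convex}. For bounded solutions on a half-space we obtain explicit ones.

\begin{theorem}\label{thm:half}
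Let $u$ be a solution on $\bbR^n_+$ with $|u|<1$. Then, in every dimension,
\[
|Du(x)|\le\frac{\sqrt{3(1-u(x)^2)}}{x_n}.
\]
If $n=2$, then
\begin{equation}\label{plane}
|Du(x)|\le\frac2\pi\,\frac{\cos(\pi u(x)/2)}{x_2},
\end{equation}
and the helicoid $u=\frac2\pi\arctan(x_1/x_2)$ gives equality at every point.
\end{theorem}

For harmonic functions, \eqref{plane} is Chen's sharp form \cite{Che13} of the inequality of Kalaj and Vuorinen \cite{KV12}, moved to the half-plane. The conjecture in \cite{Liu20b} was modelled on that inequality and was disproved in \cite{KMP22}. The gradient estimates and rigidity theorems for minimal graphs over half-spaces in \cite{JWZ19,ELZ26} assume a Dirichlet, Neumann or capillary boundary condition. No boundary condition is imposed here.

Kresin and Maz'ya \cite{KM10} found the least $K_n$ such that $|Dh(x)|\le K_n\sup|h|/x_n$ for all bounded harmonic functions $h$ on $\bbR^n_+$. Since $K_2=2/\pi$, inequality \eqref{plane} answers the case $n=2$ of the following question. We do not know the answer for $n\ge3$.

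\begin{ques}
Does every bounded solution on $\bbR^n_+$ satisfy $|Du(x)|\le K_n\sup|u|/x_n$?
\end{ques}

\section{Outline of the proof}

Let $\Omega$ be a bounded convex domain, $\delta(x)=\dist(x,\partial\Omega)$, and let $\Sigma\subset\bbR^{n+1}$ be the graph of a positive solution $u$ on $\Omega$. We regard functions on $\Omega$ as functions on $\Sigma$. The symbols $\nabla$, $\Delta$, $\int$ and $\|\cdot\|_2$ refer to $\Sigma$, while $D$ is the Euclidean gradient. Let $\nu$ be the upward unit normal, $A$ the second fundamental form, and
\[
v=\nu_{n+1}=(1+|Du|^2)^{-1/2}.
\]
The coordinate functions are harmonic on $\Sigma$, and
\begin{equation}\label{basic}
\Delta v=-|A|^2v,\qquad |\nabla u|^2=1-v^2,\qquad |\nabla\rho\cdot\nabla u|\le v\,|D\rho|
\end{equation}
for any $C^1$ function $\rho$ on $\Omega$.

The main new ingredient says that a region of $\Sigma$ on which $v/\delta$ is very small has a large first Dirichlet eigenvalue.

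\begin{proposition}\label{pro:spectral}
Let $\phi$ be a compactly supported Lipschitz function on $\Sigma$ with $\|\phi\|_2=1$, and suppose that $u+\delta\le S$ on its support. Then
\[
\int\frac v\delta\,\phi^2\ \ge\ \frac1{eS}\exp\bigl(-2nS\|\nabla\phi\|_2\bigr).
\]
\end{proposition}

From it we shall derive a pointwise bound in which the linear factor and the exponent have separate scales, $d$ and $\ell$.

\begin{proposition}\label{pro:point}
Let $\omega\Subset\Omega$ be open, $x_0\in\omega$ and $\ell>0$. Let $\rho\in C^2(\overline\omega)$ vanish on $\partial\omega$, put $d=\rho(x_0)$, and suppose that in $\omega$
\begin{equation}\label{rho}
0<\rho\le\delta,\qquad|D\rho|\le1+\frac\delta\ell,\qquad D^2\rho\ge-\frac d{\ell^2}\,e^{|x-x_0|/\ell}I .
\end{equation}
If $u(x_0)>\delta(x_0)$, then
\[
|Du(x_0)|\le C\,\frac{u(x_0)}d\,e^{Cu(x_0)/\ell}.
\]
\end{proposition}

We now deduce the upper bounds from Proposition \ref{pro:point}. First note that
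\[
|Du(x_0)|\le Cu(x_0)/\delta(x_0)\qquad\text{if }u(x_0)\le\delta(x_0).
\]
Indeed, scale so that $\delta(x_0)=1$. By Theorem B, $|Du|\le C$ on $B_{1/2}(x_0)\cap\{u\le2\}$. Integrating along rays gives $u\le2$ and $|Du|\le C$ on $B_c(x_0)$. Hence on $B_{c/2}(x_0)$ the function $u$ is a positive solution of a linear uniformly elliptic equation whose coefficients have bounded H\"older norms. The Harnack and Schauder estimates give the claim. From now on we assume $u(x_0)>\delta(x_0)$.

\begin{proof}[Proof of Theorem \ref{thm:ball}(i)]
Take $d=\frac14(1-|x_0|^2)$, $\ell=\sqrt d$, $\rho=\frac12(1-|x|^2)-d$ and $\omega=\{\rho>0\}$. Then $\rho(x_0)=d$ and \eqref{rho} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}(i)]
Write $x_0$ for the given point, and $\delta=\delta(x_0)$. We always have $L\ge2\delta$. If $L<32\delta$, the assertion follows from Theorem B, so let $L\ge32\delta$.

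Choose coordinates so that $x_0=0$ and $-\delta e_n$ is a nearest boundary point. Then $\Omega\subset\{x_n>-\delta\}$. If $|p|<L/2$ and $p_n>\delta$, the ray from $0$ in the direction $-p$ leaves $\Omega$ within distance $L/2$, so $p\in\Omega$. By convexity $\frac14p-\frac34\delta e_n\in\Omega$. These points cover the upper half-ball of radius $R=L/16$ centred at $-\frac12\delta e_n$.

Replace $\Omega$ by this half-ball and move its centre to the origin. Now $x_0=ae_n$ with $a=\delta/2\le R/4$. Put
\[
\ell=\frac R{4\log(2R/a)},\qquad\rho=x_n-\frac a2\cosh\frac{|x-x_0|}\ell,\qquad\omega=\{\rho>0\}\cap B_{R/4}(x_0).
\]
On $\partial B_{R/4}(x_0)$ we have $\rho<a+R/4-R/2\le0$. On $\omega$ the distance to the boundary of the half-ball is $x_n$, and $\frac a2\cosh(|x-x_0|/\ell)<x_n$. So \eqref{rho} holds with $d=a/2$. Since $1/\ell\le64\log(L/\delta)/L$, Proposition \ref{pro:point} gives the result.
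\end{proof}

The two propositions are proved in Sections 3 and 4. Section 5 contains the examples. Section 6, which is independent of the others, proves Theorem \ref{thm:half}.

\section{The proof of Proposition \ref{pro:spectral}}

We follow the growth of the gap between $\Sigma$ and its vertical translates. For $p=(x,u(x))\in\Sigma$ and $s\ge0$, let
\[
F(p,s)=\min\{\dist(p-se_{n+1},\Sigma),\ \delta(x)\}.
\]
This function is locally Lipschitz, vanishes for $s=0$ and is positive for $s>0$. Since $u>0$, we have $F(p,S)=\delta(x)$ on the support of $\phi$.

\subsection*{Step 1}
For fixed $s>0$, the function $F^{1/n}$ is superharmonic on $\Sigma$.

Differential inequalities for the distance between minimal hypersurfaces are well known; see Ilmanen \cite{Ilm96} and Colding and Minicozzi \cite{CM26}. The device below of moving the two points at different speeds also appears, for a hyperbolic metric, in \cite{Mee26}.

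Viscosity supersolutions of Laplace's equation are weak supersolutions. So it is enough to show that
\begin{equation}\label{visc}
\varphi\,\Delta\varphi\le\frac{n-1}n|\nabla\varphi|^2\quad\text{at }p
\end{equation}
whenever a smooth function $\varphi$ touches $F$ from below at $p$. If $F(p,s)=\delta(x)$, then by concavity of $\delta$ the function $\varphi$ touches an affine function from below, and so $\Delta\varphi(p)\le0$.

Otherwise the distance from $p'=p-se_{n+1}$ to $\Sigma$ is less than $\delta(x)$, and is therefore attained at a point $q\in\Sigma$. The function
\[
(P,Q)\mapsto|P-se_{n+1}-Q|-\varphi(P)
\]
on $\Sigma\times\Sigma$ has a local minimum at $(p,q)$. Hence $\xi=(p'-q)/|p'-q|$ is normal to $\Sigma$ at $q$, and $\nabla\varphi(p)$ is the projection of $\xi$ on $T_p\Sigma$. Write $|\nabla\varphi(p)|=\sin\theta$ with $0\le\theta\le\pi/2$. There are orthonormal bases $(a_j)$ of $T_p\Sigma$ and $(b_j)$ of $T_q\Sigma$ with
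\[
a_1=\cos\theta\,b_1+\sin\theta\,\xi,\qquad a_j=b_j\quad(j\ge2).
\]
Move $P$ and $Q$ along geodesics with velocities $a_j$ and $\mu b_j$, take second derivatives and sum over $j$. By minimality, the accelerations at $p$ sum to zero, and so do those at $q$. What remains is
\[
\varphi\,\Delta\varphi\le(\cos\theta-\mu)^2+(n-1)(1-\mu)^2 .
\]
For $\mu=(n-1+\cos\theta)/n$ the right side equals $\frac{n-1}n(1-\cos\theta)^2\le\frac{n-1}n\sin^2\theta$. This proves \eqref{visc}.

\subsection*{Step 2}
We record two derivative bounds. Testing $\Delta U\le0$, where $U=F^{1/n}$, with $\phi^2/U$ gives $\|\phi\nabla\log U\|_2\le2\|\nabla\phi\|_2$. Thus
\begin{equation}\label{cacc}
\int|\nabla\log F|\,\phi^2\le2n\|\nabla\phi\|_2\qquad(s>0).
\end{equation}
Next, $F(p,s)=\Phi(p-se_{n+1})$, where $\Phi=\min\{\dist(\cdot,\Sigma),\delta\}$ is $1$-Lipschitz on $\Omega\times\bbR$. Let $s$ increase at unit speed while $p$ moves with velocity $\nabla u=e_{n+1}-v\nu$. Then $p-se_{n+1}$ moves with velocity $-v\nu$. Hence $|\partial_sF+\nabla u\cdot\nabla F|\le v$, and
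\begin{equation}\label{transport}
\partial_sF\le|\nabla F|+v\qquad\text{almost everywhere.}
\end{equation}

\subsection*{Step 3}
Let $J=\int(v/\delta)\phi^2$ and $\epsilon>0$. By \eqref{transport},
\[
\partial_s\log(F+\epsilon\delta)\le|\nabla\log F|+\frac v{\epsilon\delta}.
\]
Multiply by $\phi^2$, integrate over $\Sigma\times(0,S)$ and use \eqref{cacc}. This gives
\[
\log\left(1+\frac1\epsilon\right)\le2nS\|\nabla\phi\|_2+\frac{SJ}\epsilon .
\]
The choice $\epsilon=SJ$ proves the proposition. \qed

\section{Proof of Proposition \ref{pro:point}}

In this section $\mathcal B_r(p)$ denotes the part of $\Sigma$ in the ball of $\bbR^{n+1}$ with centre $p$ and radius $r$. We need the area bound
\begin{equation}\label{area}
|\mathcal B_r(p)|\le Cr^n\qquad(p\in\Sigma,\ r>0),
\end{equation}
including for balls that reach beyond $\Omega$. Let $p=(x,z)$, and let $K\Subset\Omega$ be convex. Multiply \eqref{mse} by $u-z$ truncated at $\pm r$, and integrate over $K\cap B_r(x)$. The boundary term is at most $r|\partial(K\cap B_r(x))|\le r|\partial B_r|$, by convexity. Since $1/v\le1+v|Du|^2$, exhausting $\Omega$ by such sets $K$ gives \eqref{area}.

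\begin{lemma}\label{lem:test}
Let $f\ge0$ be Lipschitz with compact support in $\Sigma$, and let $f(p)>0$. Suppose that $f\le3f(p)$ and, weakly, $\Delta f\ge-24nf(p)/\ell^2$ on $\mathcal B_\ell(p)$. Then there is a Lipschitz function $\phi$, vanishing wherever $f$ does, with $\|\phi\|_2=1$ and $\|\nabla\phi\|_2\le C/\ell$.
\end{lemma}

\begin{proof}
Scale so that $\ell=1$ and $f(p)=1$. Since $f$ has compact support, the mean value formula for minimal submanifolds \cite[Chapter 1]{CM11} applies even if the ball reaches the boundary of $\Sigma$. Together with \eqref{area} it gives, for $r<1$,
\[
\frac d{dr}\left(r^{-n}\int_{\mathcal B_r(p)}f\right)\ge\frac1{2r^{n+1}}\int_{\mathcal B_r(p)}(r^2-|X-p|^2)\,\Delta f\ge-Cr .
\]
The quantity in brackets tends to $|\ball|$ as $r\to0$. Hence $\int_{\mathcal B_{1/2}(p)}f\ge c$, and by \eqref{area} also $\int_{\mathcal B_{1/2}(p)}f^2\ge c$.

Let $0\le\chi\le1$ equal $1$ on $\mathcal B_{1/2}(p)$ and vanish outside $\mathcal B_1(p)$, with $|\nabla\chi|\le2$. Then
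\[
\int|\nabla(f\chi)|^2=\int f^2|\nabla\chi|^2+\int\nabla f\cdot\nabla(f\chi^2)\le C .
\]
Take $\phi=f\chi/\|f\chi\|_2$.
\end{proof}

Following the idea of Korevaar \cite{Kor86}, we compare $v$ with a cutoff function. Our cutoff need not be subharmonic, because Proposition \ref{pro:spectral} will control the error. Put
\[
m=u(x_0),\qquad M=C_1m\,e^{C_1m/\ell},\qquad\zeta=(2-u/m)^2,
\]
where $C_1\ge32$ is a large constant depending only on $n$. Let
\[
G=\{x\in\omega:\ \delta(x)<m,\ u(x)<2m\},
\]
which contains $x_0$. Define $f=(\rho\zeta-Mv)_+$ on $G$ and $f=0$ elsewhere.

At a point of $\partial G$ either $\rho\zeta=0$ or $\delta=m$. In the second case $\rho\zeta\le4m$, while $v\ge c$ by Theorem B. So for large $C_1$ we have $\rho\zeta<Mv$ on $\partial G$, and $f$ is Lipschitz with compact support in $G$. On the set $\{f>0\}$,
\begin{equation}\label{small}
v<\frac{4\rho}M\le\frac{4\delta}M\le\frac18 .
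\end{equation}
By \eqref{basic}, \eqref{rho} and \eqref{small}, on this set
\begin{align*}
\Delta(\rho\zeta)&\ge\zeta\Delta\rho-\frac8m\left(1+\frac m\ell\right)v+\frac{2\rho}{m^2}(1-v^2)\\
&\ge\zeta\Delta\rho+\frac\rho{m^2}\left(1-\frac{32m(1+m/\ell)}M\right)\ \ge\ \zeta\Delta\rho .
\end{align*}
Now $\Delta\rho$ is the trace of $D^2\rho$ on the tangent space of $\Sigma$, and $\Delta v\le0$. Writing $p_0=(x_0,m)$, we conclude that
\begin{equation}\label{sub}
\Delta f\ge-\frac{4nd}{\ell^2}\,e^{|X-p_0|/\ell}\qquad\text{weakly on }\Sigma .
\end{equation}

We claim that $f(p_0)<d/2$. If not, let $p$ be a maximum point of $f(X)e^{-|X-p_0|/\ell}$. Then $f(p)\ge\frac d2e^{|p-p_0|/\ell}$. On $\mathcal B_\ell(p)$ we therefore have $f\le ef(p)$ and, by \eqref{sub}, $\Delta f\ge-8ne\,f(p)/\ell^2$. Let $\phi$ be given by Lemma \ref{lem:test}. Proposition \ref{pro:spectral} with $S=3m$, together with \eqref{small}, yields
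\[
\frac4M\ge\int\frac v\delta\,\phi^2\ge\frac1{3em}\,e^{-Cm/\ell},
\]
where $C$ does not depend on $C_1$. This is false for large $C_1$, and the claim follows.

Since $\rho\zeta=d$ at $p_0$, the claim says that $Mv(p_0)>d/2$. Therefore $|Du(x_0)|\le1/v(p_0)\le2M/d$. \qed

\begin{remark}
Theorem B was used here only at points where $\delta=m$, and there are none if $m>\sup\delta$. Applied to $u+R$ on $B_R$, the argument thus gives an independent proof of Theorem B.
\end{remark}

\section{Proofs of Theorems \ref{thm:ball}(ii) and \ref{thm:convex}(ii)}

We use the comparison principle, and the solvability of the Dirichlet problem with continuous data on smooth bounded convex domains \cite[Chapter 16]{GT}. As in \cite{Fin63}, the barriers come from Scherk's solution
\[
\sigma_\lambda(s,y)=\lambda\log\frac{2\cos(y/\lambda)}{\sin(|s|/\lambda)}.
\]
It is positive for $|y|\le\lambda$, $0<|s|\le\lambda$, and it tends to $+\infty$ as $s\to0$. Adding dummy variables, we may take $n=2$ in the first proof and $n=3$ in the second.

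\subsection*{The ball}
Let the given point be $x_0=(1-\delta,0)$, so that $\delta\le1-|x_0|^2\le2\delta$. Put $\lambda=4\sqrt\delta$. If $m\le3\lambda$, the helicoid
\[
u=m+\frac{2m}\pi\arctan\frac{x_2}{1-x_1}
\]
is as required, since $|Du(x_0)|=2m/(\pi\delta)$.

Let $m>3\lambda$ and $\varepsilon=4\delta e^{-m/(2\lambda)}$, so that $\varepsilon<\delta$. Use the coordinates $(s,y)=x-x_0$, and let $B'$ be the disc $|x|<1+\delta$. Set
\[
E=\lambda\arcosh(4/\lambda),\qquad H=\tfrac32m+E+\lambda\log(\lambda/\delta).
\]
Let $u$ be the solution on $B'$ with boundary values $H\min\{1,(-s)_+/s_0\}$, where $s_0>0$ is small. Then $0<u<H$.

On $B'\cap\{s>0\}$ we have $s<2\delta$ and $|y|<\lambda/2$. There $\sigma_\lambda+\lambda\log\sin(2\delta/\lambda)$ is nonnegative, so it dominates $u$. Thus
\[
u(\varepsilon,0)\le\lambda\log(4\delta/\varepsilon)=m/2 .
\]

Let $K$ be the disc $|x-x_0|<\lambda$. For small $s_0$, the boundary values equal $H$ outside $K$. The catenoid $E-\lambda\arcosh(|x-x_0|/\lambda)$ is nonnegative on $B'\setminus K$ and has infinite slope along $\partial K$. It therefore dominates $H-u$ on $B'\setminus K$, and $H-u\le E$ on $B'\cap\partial K$.

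Take $s_0$ so small that $\sigma_\lambda\ge H$ for $|s|\le s_0$, $|y|\le\lambda$. Comparison on $B'\cap K\cap\{s<0\}$ gives $H-u\le E+\sigma_\lambda$ there. Hence
\[
u(-\varepsilon,0)\ge H-E-\lambda\log(4\lambda/\varepsilon)=m .
\]

By the mean value theorem, some point of the segment from $(\varepsilon,0)$ to $(-\varepsilon,0)$ satisfies $u\le m$ and
\[
|Du|\ge\frac m{4\varepsilon}=\frac m{16\delta}\exp\left(\frac m{8\sqrt\delta}\right).
\]
Translate this point to $x_0$. As $\varepsilon<\delta$, the translated solution is defined on the unit disc. Add a constant in $[0,m]$ to make $u(x_0)=m$. For fixed $m$ we have $H\to\frac32m$ as $\delta\to0$, so that eventually $u<3m$. \qed

\subsection*{The half-ball}
Write $x=(y,t)=(y_1,y_2,t)$. Fix a smooth convex domain $G$ with $B_1\cap\bbR^3_+\subset G\subset B_2\cap\bbR^3_+$. Let $a>0$ be small, put $k=\frac14\log(1/a)$, and define
\[
g(y)=\frac1k\arcsin\bigl(\sin(ka)\,e^{ky_1}\cos ky_2\bigr),\qquad|y|<2 .
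\]
The surface $t=g(y)$ is a piece of Scherk's surface, so it is minimal. Also
\[
g(0)=a,\qquad|g|\le\tfrac\pi2\sqrt a,\qquad|Dg|\le Ck\sqrt a,\qquad|D^2g|\le Ck^2\sqrt a .
\]

For $\frac12\le\kappa\le k$, consider
\[
w_\kappa=\frac2\kappa\log\frac{8\sqrt a\,\cos\kappa y_2}{|t-g(y)|}\qquad\text{on }\{|\kappa y_2|\le1,\ 0<|t-g|\le4\sqrt a\}.
\]
This function is positive. We claim that it is a supersolution of \eqref{mse}. In $\bbR^4$, with last coordinate $z$, its graph is $t=g\pm h$, where $h(y,z)=8\sqrt a\,e^{-\kappa z/2}\cos\kappa y_2$. Let
\[
Q\varphi=\Bigl(\delta_{ij}-\frac{\varphi_i\varphi_j}{1+|D\varphi|^2}\Bigr)\varphi_{ij}
\]
in the variables $(y,z)$. We have $Qg=0$. For $z\ge0$ we also have $h\le8\sqrt a$, $|Dh|\le Ckh$ and $|D^2h|\le Ck^2h$. Hence
\[
Q(g\pm h)=\mp\tfrac34\kappa^2h+O(k^4a)\,h .
\]
For small $a$, the mean curvature vector thus points into the subgraph $\{|t-g|<h\}$, which is the claim.

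Put $\varepsilon=8a^{1/2+m/32}$. For small $a$ we have $\varepsilon\le a/2$. Let $u$ be the solution on $G$ with boundary values $H\min\{1,(t-g)_+/s_0\}$, where first $H$ is taken large and then $s_0$ small.

The boundary of $G\cap\{t<g,\ |ky_2|<\pi/2\}$ lies in $\partial G\cup\{t=g\}$. So $u\le w_{k/2}$ on this set, and
\[
u(0,a-\varepsilon)\le\frac4k\log\frac{8\sqrt a}\varepsilon=\frac m2 .
\]

On $G\cap\{t>2\sqrt a\}$, comparison gives $H-u\le\sigma_4(t-2\sqrt a,y_1)$. Hence $H-u\le E$ on $G\cap\{t=g+4\sqrt a\}$, where $E$ depends only on $a$. For small $s_0$, comparison on $G\cap\{0<t-g<4\sqrt a\}$ then gives $H-u\le E+w_{1/2}$. So $u(0,a+\varepsilon)\ge m$ once $H$ is large.

As before, there is $t$ with $|t-a|\le a/2$ such that $u(0,t)\le m$ and
\[
|Du(0,t)|\ge\frac m{4\varepsilon}\ge\frac m{32}\,a^{-1-m/64}.
\]
Since $a\le2t\le\sqrt t$ for small $a$, the right side is at least $\frac m{64}t^{-1-m/128}$. Adding a constant to $u$ finishes the proof. \qed

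\section{Proof of Theorem \ref{thm:half}}

We use Bernstein's maximum principle method. Put $\beta=\frac{n-2}{n-1}$, and let
\[
F(z)=\sqrt{3(1-z^2)},\qquad\text{or, if }n=2,\qquad F(z)=\tfrac2\pi\cos\tfrac{\pi z}2 .
\]
In both cases $zF'(z)\le0$ and
\begin{equation}\label{ode}
F'^2-FF''\ge1+\beta(1+|F'|)^2\qquad\text{on }(-1,1).
\end{equation}
For the cosine, both sides equal $1$. For the square root, the left side is $2F'^2+3$, which is at least $1+(1+|F'|)^2$.

Suppose that $x_n|Du|>F(u)$ at some point. Replacing $u$ by $\theta u(x/\theta)$ with $\theta<1$ close to $1$, we may assume that $\sup|u|<1$. Then $f=\log F$ and its derivatives are bounded on the range of $u$.

\subsection*{Step 1}
At a point where $Du\neq0$, let $w=\log|Du|$ and $\tau=\sqrt{1-v^2}$. Choose an orthonormal basis $E_1,\dots,E_n$ of the tangent space with $E_1=\nabla u/\tau$. Then $E_1=(v\xi,\tau)$, where $\xi=Du/|Du|$, and $E_2,\dots,E_n$ are horizontal and orthogonal to $\xi$. Subscripts below refer to this basis.

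Since $w=\log(\tau/v)$ and, up to sign, $\nabla v=A\nabla u$, we have $|AE_1|=v\tau|\nabla w|$ and $|A_{11}|=v\tau|w_1|$. As $A$ is trace-free, $|A|^2\ge2|AE_1|^2-\beta A_{11}^2$. So \eqref{basic} gives
\begin{equation}\label{lapw}
\Delta w=\frac{|A|^2}{\tau^2}+(1-3v^2)|\nabla w|^2\ge\tau^2|\nabla w|^2-\beta v^2w_1^2 .
\end{equation}

\subsection*{Step 2}
To localize, let $\epsilon>0$ be small and put
\[
\rho=x_n-\epsilon\sqrt{1+|x|^2}-\epsilon(1+x_n)^{1+\epsilon},\qquad\psi=\rho-4n\epsilon(1-u^2).
\]
On the set $\{\rho>0\}$ we have $x_n>\epsilon\sqrt{1+|x|^2}$ and $\epsilon(1+x_n)^\epsilon<1$. So this set is relatively compact in $\bbR^n_+$, and on it
\[
|D\rho|\le1+\epsilon,\qquad\|D^2\rho\|\le\frac{4\epsilon}{1+x_n}.
\]
Hence $\Delta\psi\ge8n\epsilon\tau^2-4n\epsilon/(1+x_n)$. This is nonnegative if $\tau^2\ge\frac12$, and otherwise $v^2\ge\frac12$. In both cases
\begin{equation}\label{lappsi}
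\psi\,\Delta\psi\ge-8n\epsilon v^2\qquad\text{on }\{\psi>0\}.
\end{equation}
As $\epsilon\to0$, $\psi\to x_n$ pointwise. So there is $K>1$, independent of $\epsilon$, such that for all small $\epsilon$ the function $\psi|Du|/F(u)$ attains a maximum of at least $K$ in $\{\psi>0\}$.

\subsection*{Step 3}
At the maximum point put
\[
p=\frac1{\psi|Du|}\le\frac1{KF},\qquad\alpha=p\,\xi\cdot D\rho,\qquad\gamma=\frac{8n\epsilon u}\psi .
\]
Then $v/\psi=\tau p$, $\psi_1/\psi=\tau(\alpha+\gamma)$, $v\gamma=O(\epsilon)$ and $f'\gamma\le0$. Also $\nabla w=f'\tau E_1-\nabla\psi/\psi$ and $\Delta(\log\psi+w-f(u))\le0$. Insert \eqref{lapw} and \eqref{lappsi} and divide by $\tau^2$:
\[
0\ge-8n\epsilon p^2-f''-p^2\sum_{j\ge2}\rho_j^2-(\alpha+\gamma)^2+\bigl(1-(1+\beta)v^2\bigr)(\alpha+\gamma-f')^2 .
\]
The last two terms add up to
\begin{align*}
f'^2-2f'(\alpha+\gamma)&-(1+\beta)v^2(\alpha+\gamma-f')^2\\
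&\ge f'^2-2f'\alpha-(1+\beta)(\alpha-f')^2-O(\epsilon)\\
&=-\alpha^2-\beta(\alpha-f')^2-O(\epsilon).
\end{align*}
Since $\alpha^2+p^2\sum_{j\ge2}\rho_j^2=p^2|D\rho|^2$, we obtain
\[
-f''\le p^2+\beta(p+|f'|)^2+O(\epsilon).
\]
Multiplying by $F^2$ gives
\[
F'^2-FF''\le K^{-2}+\beta(1+|F'|)^2+O(\epsilon),
\]
which contradicts \eqref{ode} for small $\epsilon$.

Finally, the helicoid has $|Du|=2/(\pi|x|)$ and $\cos(\pi u/2)=x_2/|x|$, so it gives equality in \eqref{plane}. \qed

\end{document}
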